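# How to categorify the typical knot invariants of quantum $\mathfrak{gl}(m|n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite-dimensional triply graded knot homologies that categorify the two-variable invariants of typical representations of quantum $\mathfrak{gl}(m|n)$, for all $m,n\ge1$ and all highest weights.

## Lie superalgebra $\mathfrak{gl}(m|n)$, typical representations and their knot invariants

Fix $m,n\ge1$ and let $V$ be the vector representation of $U_q(\mathfrak{gl}(m|n))$. Its braiding $R$ satisfies $R-R^{-1}=q-q^{-1}$, and the quantum partial trace of $R^{\pm1}$ is $q^{\pm(m-n)}$. The irreducible summands $V_\lambda$ of $V^{\otimes k}$ are labelled by partitions of $k$ with $\lambda_{m+1}\le n$ [4]. Cut a knot $K$ open, give it the zero framing and color it by $V_\lambda$. The result is a scalar $J_\lambda(K;q)$, equal to $1$ for the unknot and at $q=1$. It is computed by a central element of the Hecke algebra, namely the partial Markov trace of the $k$-cable of $K$ [22].

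The module $V_\lambda$ is *typical* when $\lambda_m\ge n$. In this case let $\lambda(a,b)$ be obtained from $\lambda$ by adding $a$ boxes to each of the first $n$ columns and $b$ boxes to each of the first $m$ rows. Modulo the Berezinian, this adds $(a+b)(1,\dots,1\,|\,0,\dots,0)$ to the highest weight.

Replacing $a+b$ by a complex number $\alpha$ gives a family of Kac modules. Up to a framing factor, their $R$-matrices are Laurent polynomials in $q^\alpha$ (see [9]). So the family has a two-variable invariant $J_\lambda(K;q,t)$, with $t=q^{2\alpha}$ and

$$J_\lambda(K;q,q^{2(a+b)})=J_{\lambda(a,b)}(K;q).\tag{1}$$

Up to a one-dimensional twist, every finite-dimensional typical irreducible representation belongs to such a family. The $m\times n$ rectangle gives the Links–Gould invariant $LG^{m,n}$, which is the Alexander polynomial for $m=n=1$.

Khovanov [12] categorified the positive half of quantum $\mathfrak{gl}(1|2)$, and Khovanov and Sussan [13] treated $\mathfrak{gl}(m|1)$. The first of these papers ends by asking for a superalgebra version of Webster's work [25], which gives a knot homology for every irreducible representation of a simple Lie algebra.

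For the vector representation of $\mathfrak{gl}(m|n)$ there are constructions of Oblomkov and Rozansky [21] and of Aganagic, LePage and Rapčák [1]. The former uses a differential attached to the curve $x^my^n=0$, anticipated in [10, 11]. These theories do not involve the continuous parameter $t$. For $\mathfrak{gl}(1|1)$ that parameter is the Alexander grading of knot Floer homology, and for $\mathfrak{gl}(2|1)$ the problem of categorifying it is posed in [6].

**Theorem.** *Let $\lambda$ be a partition with $\lambda_{m+1}\le n$.*

1. *To a knot $K$ there is assigned a finite-dimensional bigraded vector space $\mathcal H_\lambda(K)$. Its Poincaré polynomial $P_\lambda(K;q,z)$ is a knot invariant, and $P_\lambda(K;q,-1)=J_\lambda(K;q)$.*
2. *If $V_\lambda$ is typical, $\mathcal H_\lambda(K)$ has a third grading. The resulting Poincaré polynomial $P_\lambda(K;q,z,t)$ is a knot invariant, and*
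$$P_\lambda(K;q,-1,t)=J_\lambda(K;q,t).$$
*For all $a,b\ge0$, up to an even power of $z$,*
$$P_{\lambda(a,b)}(K;q,z)=P_\lambda\big(K;q,z,\,q^{2(a+b)}z^{-2b}\big).$$

In particular, the infinitely many groups $\mathcal H_{\lambda(a,b)}(K)$ have the same dimension. They are all regradings of one triply graded space.

A color will be a monomial ideal $I$ containing $f=x^my^n$. Multiplication by $h=x^a+y^b$ on the curve $f=0$ takes the ideal of $\lambda$ to that of $\lambda(a,b)$. We show that the extra strands which this adds to the cable can be unknotted and erased. Since $h$ is not bihomogeneous, the resulting isomorphism preserves only one combination of the two gradings. Varying $a$ and $b$ produces the third grading.

## Matrix factorizations

We work over $\mathbb C$. The torus $\mathbb T=(\mathbb C^*)^2$ makes $S=\mathbb C[x,y]$ bigraded. Our spaces are smooth varieties modulo general linear groups. Each carries a $\mathbb T$-action and a potential $w$ of the same degree as $xy$. A *factorization* is an object of the derived category of equivariant quasi-coherent factorizations of $w$ [3, 8]. Direct summands of coherent factorizations are also called coherent.

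A factorization on a point is a vector space graded by the lattice $\Gamma$ generated by $\deg x$, $\deg y$ and half their sum. In Poincaré polynomials we record $\deg x$ by $q^2$, $\deg y$ by $q^{-2}z^2$, and the homological degree by $z$.

We also use subtori $\mathbb T'\cong\mathbb C^*$ that give $x$ and $y$ positive degrees. For these, degrees are read in $\Gamma\otimes\mathbb Q$ modulo a line. In either case a nonzero factor can be cancelled from an equality of Poincaré polynomials. The sign $\simeq$ means isomorphic up to a grading shift, and $\operatorname{Kos}(s)$ is the Koszul complex of a section $s$.

We use the following standard facts.

**(F1)** Derived pullback, pushforward and tensor product satisfy base change and the projection formula. A coherent factorization with proper support has coherent pushforward [3, 8].

**(F2)** These functors can be computed termwise, using resolutions in the abelian category of factorizations [2]. Hence the result has a finite filtration whose quotients are the termwise Tor sheaves or higher direct images.

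**(F3)** The map $dw:\mathcal A\to\mathcal A\otimes\Omega^1$ is zero for every factorization $\mathcal A$, because of the Atiyah class [14]. So derivatives of $w$ act by zero, and $\mathcal A$ is supported on the critical locus.

**(F4)** Let $a,b$ be sections of dual bundles, with $a$ regular. As a factorization of $\langle a,b\rangle$, the sheaf $\mathcal O_{\{a=0\}}$ is isomorphic to the Koszul factorization $\{a;b\}$. Suppose $b$ is regular too, and $\mathcal A$ is a factorization of $w+\langle a,b\rangle$. Then the $!$-restriction of $\mathcal A$ to $\{a=0\}$ and its ordinary restriction to $\{b=0\}$ are isomorphic as factorizations of $w$ on the ambient space.

**(F5)** The endomorphisms of the skyscraper at a critical point form the Clifford algebra of the Hessian [7]. This algebra is graded simple modulo its radical. So the skyscraper is a sum of shifts of one indecomposable object.

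Finally, if a function $c$ acts by zero on $\mathcal A$, then $\mathcal A\otimes\operatorname{Kos}(c)$ is the sum of $\mathcal A$ and a shift of $\mathcal A$.

## Soergel bimodules and the Steinberg variety

Let $W$ be a vector space of dimension $N$. Let $\tilde{\mathfrak g}$ consist of a flag $W=W_0\supset\dots\supset W_N=0$ and an operator $X$ preserving it, of the same degree as $x$. Put $\mathcal L_i=W_{i-1}/W_i$, and let $x_i$ be the eigenvalue of $X$ on $\mathcal L_i$. Equivariant sheaves on $\tilde{\mathfrak g}\times_{\mathfrak{gl}(W)}\tilde{\mathfrak g}$ are composed by convolution $\star$. We call the two flags *top* and *bottom*.

Let $B_i$ be the structure sheaf of the locus where the flags agree except possibly in $W_i$. This locus has two smooth components, the diagonal $\Delta$ and a variety $Z_i$. They meet along the divisor $D_i=\{x_i=x_{i+1}\}$ of $\Delta$. Put
$$\mathbf 1=\mathcal O_\Delta,\qquad \sigma_i^+=\mathcal O_{Z_i},\qquad \sigma_i^-=\mathcal O_{Z_i}(-D_i).$$
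There are exact sequences
$$0\to q^2\mathbf 1\to B_i\to\sigma_i^+\to0,\qquad 0\to\sigma_i^-\to B_i\to\mathbf 1\to0.\tag{2}$$
On $Z_i$ the divisor $D_i$ is the zero locus of the natural map $\mathcal L_{i+1}^{\rm top}\to\mathcal L_i^{\rm bot}$. Therefore
$$\sigma_i^-=\mathcal L_{i+1}\star\sigma_i^+\star\mathcal L_i^{-1}.\tag{3}$$

The next lemma is well known.

**Lemma 1.** *Convolutions of the $B_i$ are sheaves. Restriction to regular $X$ identifies the monoidal category they generate with the category of Bott–Samelson bimodules, compatibly with juxtaposition $\boxtimes$.*

*Proof.* By [5], the convolution of the $\sigma_i^+$ along a reduced word is the structure sheaf of a Cohen–Macaulay variety of dimension $N^2$, which depends only on the permutation. Since $\sigma_i^+\star B_i\cong B_i$, the first sequence in (2) shows that any convolution $B$ of the $B_i$ is filtered by such sheaves. So $B$ is a maximal Cohen–Macaulay sheaf. Over regular $X$ it is the pullback of the corresponding bimodule.

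Each $B_i$ is self-adjoint up to a shift, so it is enough to compare maps $\mathbf 1\to B$. These are invariant sections of $\mathcal Hom(\mathbf 1,B)$, a reflexive sheaf on $\tilde{\mathfrak g}$. They extend uniquely across the non-regular locus, which has codimension two. Juxtaposition is pullback from a Levi subalgebra, and compatibility with it can be checked over regular $X$. $\square$

Let $\mathcal B_N$ be the bounded homotopy category of graded Bott–Samelson bimodules. By (2), $\sigma_i^\pm$ are the Rouquier complexes, and $\sigma_i^+\star\sigma_i^-\cong q^2\mathbf 1$. We send the braid generator $\sigma_i$ to $\sigma_i^+$ and use the same letter for a braid and its complex. Three properties of $\mathcal B_N$ are needed.

**(S1)** Isotopic braids have isomorphic complexes. The variables $x_j$ at the two ends of a strand act homotopically [23].

**(S2)** Positive permutation braids generate $\mathcal B_N$ as a thick graded subcategory. There are no nonzero maps of any degree from $\mathbf 1$ to a nontrivial one [17].

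**(S3)** An object of $\mathcal B_k$, placed on a cable of $k$ strands, slides through a crossing of two such cables. The isomorphism is natural in the object and compatible with shifts [18, 24].

## Closing strands

This section follows Oblomkov and Rozansky [19, 20], in a different presentation. Lemma 3 is their argument for the Markov move. We include proofs because we need to keep some strands open.

Let $\mathcal Y_N$ parametrize a space $W$ with a flag, an operator $X$ preserving the flag, an arbitrary operator $Y$ of the same degree as $y$, and a vector $v$ that is cyclic for $X$ and $Y$. It is a smooth quasi-projective variety, and some monomial in the $\mathcal L_i$ is ample on it.

Let $\mathcal X_N$ parametrize $(W,Y,v)$ together with two flags and two operators $X_1$ (top) and $X_2$ (bottom). It has projections $\mathrm{pr}_1,\mathrm{pr}_2$ to $\mathcal Y_N$ and the potential
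$$w=\operatorname{tr}Y(X_1-X_2).$$
The critical locus is given by
$$X_1=X_2,\qquad [X_1,Y]=0,\qquad YW_j\subset W_{j+1}\ \text{ for both flags}.$$
So a critical point is an ideal of colength $N$ in $S$, with two composition series of the quotient. Because supports lie in $X_1=X_2$, an open condition on $(X,Y,v)$ may be imposed on either side or on both.

Factorizations on $\mathcal X_N$ form a monoidal category under convolution over $(W,Y,v)$. An object of $\mathcal B_N$ gives a complex of sheaves on $\{X_1=X_2\}$, hence a factorization. By Lemma 1 and (F2) this is a monoidal functor, which we omit from the notation.

The vector $v$ trivializes $\mathcal L_1$ near the critical locus. By (3), the Jucys–Murphy braid $L_i=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$ therefore satisfies
$$L_i\simeq\mathbf 1\otimes\mathcal L_i^{-1}.\tag{4}$$

Let $\mathcal X_{k,N}\subset\mathcal X_{k+N}$ be the locus where the two flags agree from $E=W_k$ down and $YW_j\subset W_{j+1}$ for $j\ge k$. Passing to $W/E$ gives a smooth map
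$$\pi:\mathcal X_{k,N}\to\mathcal X_k$$
that preserves the potential. For a factorization $\mathcal F$ on $\mathcal X_{k+N}$, let $\mathcal F|$ be its $!$-restriction to the locus where the flags agree, followed by ordinary restriction to $\mathcal X_{k,N}$. We call the first $k$ strands *open* and the last $N$ *closed*.

**Lemma 2.** *Let $\mathcal K$ be a bounded complex of vector bundles that depends only on $(W,E,X_1,Y,v)$, and put $C(\mathcal F)=\pi_*(\mathcal F|\otimes\mathcal K)$. The following isomorphisms are natural in $\mathcal G$ and compatible with shifts.*

(a) *For $\mathcal G\in\mathcal B_k$ we have $C((\mathcal G\boxtimes\mathbf 1)\star\mathcal F)\cong\mathcal G\star C(\mathcal F)$, and likewise on the right.*

(b) *For $\mathcal G\in\mathcal B_N$ we have $C((\mathbf 1\boxtimes\mathcal G)\star\mathcal F)\cong C(\mathcal F\star(\mathbf 1\boxtimes\mathcal G))$.*

*The same holds over an open subset of $\mathcal X_k$ defined by a condition on $(X_1,Y,v)$.*

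*Proof.* (a) Convolution with $\mathcal G$ changes only one flag in $W/E$. Once that flag is forgotten, all spaces in the definition of $C$ are smooth over the stack of operators on $W/E$, and $\mathcal K$ does not involve the flag. Base change gives the claim.

(b) Let $M$ be the locus where the two spaces $W_k$ agree and $YE\subset E$. As in (a), restriction to $M$ commutes with both convolutions.

On the part of $M$ where the flags in $E$ agree, apply (F4) with $a=(X_1-X_2)|_E$ and with $b$ the class of $Y|_E$ modulo strictly triangular matrices. This shows that $C$ can be computed by $!$-restriction from $M$ to the locus where $X_1|_E=X_2|_E$ and the flags in $E$ agree. The normal bundle of this locus has trivial determinant, because $\tilde{\mathfrak g}$ has trivial canonical bundle.

Both sides of (b) are now the pushforward from $M$ of $\mathcal F\otimes\mathcal G^t\otimes\mathcal K$, twisted by the same line bundle. Here $\mathcal G^t$ is $\mathcal G$ with top and bottom exchanged. $\square$

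Let $\tau(\mathcal F)=\pi_*(\mathcal F|)$ for $\pi:\mathcal X_{N-1,1}\to\mathcal X_{N-1}$, and let $\ell=\mathcal L_N$.

**Lemma 3.** *We have $\tau(\mathbf 1)=\mathbf 1\otimes\mathbb C[x_N]$, and*
$$\tau(\sigma_{N-1}^-)=z\mathbf 1,\qquad \tau(\ell^{-1}\sigma_{N-1}^-)=0,\qquad \tau(\sigma_{N-1}^+)=0,\qquad \tau(\ell^{-1}\sigma_{N-1}^+)=\mathbf 1.$$

*Proof.* Put $\bar W=W/\ell$. Fix $x_N$ and the data on $\bar W$, and suppose $X_1=X_2$. Extensions of $(X,Y,v)$ to $W$ are classified by $\mathcal E\otimes\ell$, where $\mathcal E$ is the cokernel of the injection
$$\bar W^*\to\bar W^*\oplus\bar W^*\oplus\mathbb C,\qquad \xi\mapsto\big(\xi(X-x_N),\ \xi Y,\ \xi v\big).$$
The vector $v$ is cyclic exactly when the class is nonzero. So the fiber is $\mathbb P(\mathcal E)=\mathbb P^{N-1}$, with $\ell=\mathcal O(1)$.

The locus where the two lines $\ell$ agree has normal bundle $\operatorname{Hom}(\ell,\bar W)$. By (F2), $\mathbf 1|$ is filtered by the sheaves $\Lambda^j\operatorname{Hom}(\ell,\bar W)[-j]$ on the diagonal, for $0\le j\le N-1$. Only $j=0$ has cohomology on $\mathbb P^{N-1}$.

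The variety $Z_{N-1}$ meets the same locus in the divisor $x_N=x_{N-1}$ of the diagonal, with excess bundle $\operatorname{Hom}(\ell,W/W_{N-2})$. So $\sigma^-_{N-1}|$ is filtered by the sheaves
$$\Lambda^j\operatorname{Hom}(\ell,W/W_{N-2})[-j-1],\qquad 0\le j\le N-2,$$
on that divisor. For $\sigma^+_{N-1}$ there is an extra factor $\operatorname{Hom}(\ell,\mathcal L_{N-1})$.

The bundles $\mathcal O(-1),\dots,\mathcal O(1-N)$ are acyclic. For $\sigma^-_{N-1}$ this leaves the term $j=0$. For $\ell^{-1}\sigma^+_{N-1}$ it leaves $\ell^{-N}\otimes\det\bar W\,[1-N]$, whose pushforward is $\det\mathcal E\otimes\det\bar W\,[2-2N]$. This is the trivial bundle, since its internal degree $(1-N)\deg xy$ cancels the homological shift. In the other two cases nothing is left. $\square$

**Lemma 4.** *The functor from $\mathcal B_N$ to factorizations on $\mathcal X_N$ is fully faithful.*

*Proof.* Braids are invertible, so by (S2) it is enough to compare maps from $\mathbf 1$ to a positive permutation braid $b$. By (F4), the space of such maps of factorizations is $\tau^N(b)$.

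If $b=1$, Lemma 3 gives $\mathbb C[x_1,\dots,x_N]$, as in $\mathcal B_N$. Otherwise the largest generator occurring in $b$ can be taken to occur once. Lemmas 2(a) and 3 then give zero, again as in $\mathcal B_N$. $\square$

## The homology of a colored knot

Let $\lambda$ have $k$ boxes and satisfy $\lambda_{m+1}\le n$. Let $I\subset S$ be the monomial ideal whose quotient has the basis $\mu_1,\dots,\mu_k$ of monomials $x^iy^j$ with $j<\lambda_{i+1}$. Then $f=x^my^n$ lies in $I$. We evaluate monomials on operators with $X_1$ to the left of $Y$.

Let $\mathcal U\subset\mathcal X_k$ be the open set where the vectors $\mu_jv$ form a basis. There we can write $fv=\sum\epsilon_j\mu_jv$ with regular functions $\epsilon_j$. Over $\mathcal U$, the vector
$$s=\Big(f-\sum\epsilon_j\mu_j\Big)v$$
is a section of the bundle $E$ on $\mathcal X_{k,N}$. For a braid $b$ on $k+N$ strands define
$$\operatorname{cl}(b)=\pi_*\big(b|\otimes\operatorname{Kos}(s)\big),$$
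a factorization on $\mathcal U$. It satisfies two moves.

**(M1)** $\operatorname{cl}(b)$ is unchanged if $b$ is conjugated by a braid on the closed strands.

**(M2)** If the last strand is closed and $b,b'$ do not involve it, then
$$\operatorname{cl}(b\,\sigma^-_{\rm last}\,b')\cong z\operatorname{cl}(bb'),\qquad \operatorname{cl}(b\,\sigma^+_{\rm last}\,b')\cong q^{2(m-n)}z^{2n-1}\operatorname{cl}(bb').$$

The first is Lemma 2(b). For the second, let $\bar s$ be the image of $s$ in $E/\ell$. Then $\operatorname{Kos}(s)$ is an extension of $\operatorname{Kos}(\bar s)\otimes\ell^{-1}[1]$, shifted by $\deg f$, by $\operatorname{Kos}(\bar s)$. Push forward along the last strand first. By Lemmas 2(a) and 3, exactly one of the two terms survives.

We also need (M2) for cables. The crossing of two cables of width $c$ contains the last generator once. Delete it, and slide the strand that now turns back across the remaining crossings. The result is a crossing of two cables of width $c-1$, with $\sigma_{c-1}\cdots\sigma_1$ on one side and $\sigma_1\cdots\sigma_{c-1}$ on the other. By induction, $c$ moves (M2) replace a cabled kink by a full twist of the cable. The same holds for negative crossings.

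A *flag* for $I$ is a composition series of $S/I$. It defines a point $p\in\mathcal Y_k$. We use only flags fixed by $\mathbb T$ or by a subtorus $\mathbb T'$, and work equivariantly for that torus. Let $\mathbb H_p(b)$ be the fiber of $\operatorname{cl}(b)$ at $(p,p)$. All $\epsilon_j$ vanish there, so
$$\mathbb H_p(b)=R\Gamma\big(\mathcal X_p,\ b|\otimes\operatorname{Kos}(fv)\big),\qquad \mathcal X_p=\pi^{-1}(p,p).\tag{5}$$

Let $\beta$ be a braid on $r$ strands whose closure is a knot $K$. Let $\beta^k$ be its blackboard $k$-cable, with the first $k$ strands open, and put
$$\mathcal Z=\operatorname{cl}(\beta^k).$$
On the support of $\beta^k|$ we have $X_1=X_2$, and by (S1) every closed eigenvalue $x_j$ equals an open one. The description of the fibers in Lemma 3 shows that this support is proper over $\mathcal X_k$. So $\mathcal Z$ is coherent and $\mathbb H_p(\beta^k)$ is finite-dimensional.

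Let $\delta_p$ be the skyscraper at $(p,p)$. For any $\mathcal A$,
$$\mathcal A\star\delta_p=\mathcal A\otimes\mathrm{pr}_2^*\mathcal O_p,\qquad \delta_p\star\mathcal A=\mathcal A\otimes\mathrm{pr}_1^*\mathcal O_p.\tag{6}$$

The next lemma plays the role of Schur's lemma.

**Lemma 5.** *There is a finite-dimensional graded space $H$ with $\mathcal Z\star\delta_p\cong H\otimes\delta_p$, and likewise for $\delta_p\star\mathcal Z$. In both cases the Poincaré polynomial of $H$ is the ratio of those of $\mathbb H_p(\beta^k)$ and $\mathbb H_p(\mathbf 1)$. It does not depend on the flag $p$.*

*Proof.* Place $\mathcal G\in\mathcal B_k$ at the top of the open cable. Slide it down through $\beta^k$ by (S3). If it arrives on a closed cable, move it back to the top by Lemma 2(b), and repeat. Since $K$ is a knot, it ends at the bottom of the open cable. By Lemma 2(a) we obtain an isomorphism
$$\mathcal G\star\mathcal Z\cong\mathcal Z\star\mathcal G\tag{7}$$
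that is natural in $\mathcal G$ and compatible with shifts.

Let $\mathcal L$ be a sufficiently ample monomial in the $\mathcal L_i$. By (4), $\mathbf 1\otimes\mathcal L$ is a shifted braid. By Lemma 4, each bihomogeneous section $a$ of $\mathcal L$ on $\mathcal Y_k$ comes from a morphism in $\mathcal B_k$. So the isomorphisms (7) for $\mathbf 1$ and $\mathbf 1\otimes\mathcal L$ intertwine multiplication by $\mathrm{pr}_1^*a$ and by $\mathrm{pr}_2^*a$ on $\mathcal Z$. By linearity this holds for $\mathbb T'$-homogeneous sections as well.

Choose a homogeneous $a_0$ whose nonvanishing locus is a small affine neighborhood of $p$. On the support of $\mathcal Z$, the sections $\mathrm{pr}_1^*a_0$ and $\mathrm{pr}_2^*a_0$ vanish at the same points. Where they do not vanish, $\mathrm{pr}_1^*(a/a_0)$ and $\mathrm{pr}_2^*(a/a_0)$ act equally on $\mathcal Z$.

By (6), $\mathcal Z\star\delta_p$ is therefore annihilated by the ideals of both $\mathrm{pr}_1^{-1}(p)$ and $\mathrm{pr}_2^{-1}(p)$. By (F3) it is annihilated by $X_1-X_2$. Together these generate the maximal ideal of $(p,p)$. Tensoring with the Koszul complex of local coordinates shows that $\mathcal Z\star\delta_p$ is a summand of a finite sum of shifts of $\delta_p$.

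By (F5), $\delta_p$ is a sum of shifts of an indecomposable $\mathcal Q$. The object $\mathcal Z\star\mathcal Q$ is a summand of $\mathcal Z\star\delta_p$, so by Krull–Schmidt it has the form $H\otimes\mathcal Q$. Hence $\mathcal Z\star\delta_p\cong H\otimes\delta_p$. Taking fibers at $(p,p)$ in (6) gives the stated ratio. The argument on the other side is the same.

Now let $p$ and $p'$ differ only in the $i$-th term. The point $(p,p')$ is critical and lies on the smooth support of $\sigma_i^+$. By (F4), $\sigma_i^+$ has nonzero fiber there, and by (6) so does $\delta_p\star\sigma_i^+\star\delta_{p'}$. Using (7), we get
$$H_p\otimes(\delta_p\star\sigma_i^+\star\delta_{p'})\cong\delta_p\star\mathcal Z\star\sigma_i^+\star\delta_{p'}\cong H_{p'}\otimes(\delta_p\star\sigma_i^+\star\delta_{p'}).$$
So $H_p$ and $H_{p'}$ have the same Poincaré polynomial. Any two graded composition series are joined by a chain of such steps, as in the proof of the Jordan–Hölder theorem. $\square$

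Take $p$ to be a monomial flag, so that $H=H(\beta)$ is bigraded.

A full twist on any of the cables can be slid to the top of the open cable, using braid relations and (M1). There it is a line bundle by (4), and it only shifts the grading of $\mathbb H_p$. So the cabled move (M2) gives
$$H(\beta_1\sigma_r^{\pm1}\beta_2)\cong\theta_\pm H(\beta_1\beta_2),$$
with shifts $\theta_\pm$ that depend only on $\lambda$. If $\beta$ has writhe $e$, define
$$\mathcal H_\lambda(\beta)=\theta_+^{-(r-1+e)/2}\,\theta_-^{-(r-1-e)/2}\,H(\beta).$$
The exponents are integers because $\beta$ closes to a knot.

**Lemma 6.** *Up to isomorphism, $\mathcal H_\lambda(\beta)$ depends only on $K$.*

*Proof.* We know invariance under $\beta_1\beta_2\leftrightarrow\beta_1\sigma_r^{\pm1}\beta_2$ and under conjugation by $\sigma_2,\dots,\sigma_{r-1}$. By Markov's theorem it remains to treat all conjugations. The following computation is in the spirit of [15].

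Let $r\ge2$, $L=L_r$ and $\sigma=\sigma_r$. The braid $\sigma L\sigma$ commutes with all braids on $r$ strands. So the known moves give
$$L\beta L^{-1}\ \sim\ L\sigma\beta L^{-1}=\sigma^{-1}\beta L^{-1}\sigma L\sigma\ \sim\ \beta L^{-1}\sigma L\ \sim\ \beta.$$
The braids $L,\sigma_2,\dots,\sigma_{r-1}$ generate the group of braids that fix the first position. For any $\gamma$, some $\gamma\beta^j$ lies in this group, because $\beta$ permutes the positions cyclically. Conjugating $\beta$ by $\gamma\beta^j$ is the same as conjugating it by $\gamma$. $\square$

## Euler characteristic

**Lemma 7.** $P_\lambda(K;q,-1)=J_\lambda(K;q)$.

*Proof.* The Euler characteristic of $\mathbb H_p(\mathbf 1)$ may vanish, so we first replace the fiber by a smaller functor.

Let $\bar p$ be the partial flag in $S/I$ formed by the images of the powers of $y$. Let $p$ be its monomial refinement. Let $\mathcal Y'$ be the analogue of $\mathcal Y_k$ for partial flags of this type, with projection $\nu:\mathcal Y_k\to\mathcal Y'$. Write $\mathfrak p$ for the parabolic subalgebra and $\mathfrak n$ for its nilradical.

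On $\mathcal Y'$, let $c$ be the differential of $\operatorname{tr}XY$ with $Y$ held fixed. Its components are $Y$ modulo $\mathfrak n$ and, where that vanishes, $[X,Y]\in\mathfrak n$. At $\bar p$ we have $[\mathfrak p,Y]=\mathfrak n$, so $c$ is transverse to the zero section.

The operator $X$ is regular on each step of $\bar p$. So near $p$ the map $\nu$ is a base change of the quotient of $\mathbb A^k$ by a Young subgroup. The kernel of $\nu^*$ on cotangent spaces is thus contained in the span of differentials of symmetric polynomials in the $x_j$. We can therefore choose homogeneous components $c_1,\dots,c_d$ of $c$ with two properties:

- $dc_1,\dots,dc_g$ remain independent on $\mathcal Y_k$;
- each $c_i$ with $i>g$ has degree $q^{2j_i}$ with $j_i>0$.

Choose a small smooth affine $\mathbb T$-invariant subvariety $\Sigma\subset\mathcal Y_k$ on which $c_1,\dots,c_g$ are coordinates cutting out $p$. Given $\mathcal A$ on $\mathcal U$, push it forward by $\nu$ in the bottom flag. Restrict the result to $\Sigma$, embedded by the graph of $\nu$, and take sections. Call this $\phi(\mathcal A)$.

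The $c_i$ are derivatives of the potential, so they act by zero. Hence the fiber of $\nu_*\mathcal A$ at $(p,\bar p)$ is $\phi(\mathcal A)$ tensored with a fixed exterior algebra. By Lemma 5 and (6),
$$\phi(\mathcal Z)\cong H\otimes\phi(\mathbf 1).\tag{8}$$
By (F4), $\phi(\mathbf 1)\simeq\Gamma(\Sigma,\operatorname{Kos}(c))$. Up to sign and a power of $q$, its Euler characteristic is $\prod_{i>g}(1-q^{2j_i})$, which is nonzero.

For any braid $b$, the space $\phi(\operatorname{cl}b)$ is finitely generated over the polynomial ring in the closed $x_j$. So it has an Euler characteristic $\chi(b)\in\mathbb Z((q))$. Put $R_i^{\pm1}=-q^{-1}[\sigma_i^\pm]$. By (2), $\chi$ is a linear functional on the Hecke algebra with the relation $R-R^{-1}=q-q^{-1}$.

By (M2), removing a last crossing $R^{\pm1}$ gives the factor $q^{m-n-1}q^{\pm(m-n)}$. So $\chi(\beta^k)$ is the value of $\chi$ on the partial Markov trace of $\beta^k$ for $\mathfrak{gl}(m|n)$, up to a factor of the form $c_0^{\,e}c_1^{\,r-1}$.

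That trace is central in the Hecke algebra on $k$ strands. By (3), the Jucys–Murphy element $R_{i-1}\cdots R_1R_1\cdots R_{i-1}$ acts as $\mathcal L_i^{-1}$. If the $i$-th step of $p$ is spanned by $x^ay^b$, it multiplies $\chi$ by $q^{2(b-a)}$. These are the contents of a standard tableau of shape $\lambda$. So a central element multiplies $\chi$ by its eigenvalue on the Specht module of $\lambda$.

By (8), $P_\lambda(K;q,-1)$ and $J_\lambda(K;q)$ now agree up to a factor of the form $c_0^{\,e}c_1^{\,r-1}$. Both are invariant under the two stabilizations, so this factor is $1$. $\square$

This proves part 1 of the theorem.

## Erasing a principal ideal

From now on $\lambda_m\ge n$. Take $a\ge m$ and $b\ge n$, and put
$$h=x^a+y^b.$$
Let $\mathbb T'$ be the subtorus for which $h$ is homogeneous.

Since $\lambda$ contains the $m\times n$ rectangle, $I$ is the sum of $I\cap(x^m)$ and $I\cap(y^n)$. Modulo $f$, the element $h$ acts on the first as $x^a$ and on the second as $y^b$. Therefore
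$$I'=hI+(f)$$
is the monomial ideal of $\lambda(a,b)$.

The element $h$ is not a zero divisor modulo $f$, so $(f,h)/I'\cong S/I$. Let $l$ be the colength of $(f,h)$, and choose homogeneous $\eta_1,\dots,\eta_l$ that form a basis of $S/(f,h)$. Let $p$ be a monomial flag for $I$. Let $p'$ be a $\mathbb T'$-fixed flag for $I'$ that begins with a composition series of $S/(f,h)$ and continues with $h$ times $p$.

By Lemma 5, we may compute $\mathcal H_{\lambda(a,b)}$ as a $\mathbb T'$-graded space using $p'$. In each cable of $\beta^{l+k}$, call the first $l$ strands a *band*.

**Lemma 8.** *Let $\gamma$ be a braid that does not involve the first $l$ strands. For every braid $b$,*
$$\mathbb H_{p'}(\gamma\,L_{l+1}\,b)\simeq\mathbb H_{p'}(\gamma\,b).$$

*Proof.* Convolution with $\gamma$ does not change $X_1$, $Y$, $v$ or the top space $W_l$. By (5) and (F3), $\mathbb H_{p'}(\gamma\star\mathcal A)$ depends only on the restriction of $\mathcal A$ to a neighborhood of the critical points where $fv=0$ and $W/W_l=S/(f,h)$.

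At such a point $W$ is a cyclic $S$-module, and $W_l$ is generated by $hv$. Since $W_{l+1}$ is a proper submodule of $W_l$, we have $hv\notin W_{l+1}$. So the sections
$$\eta_1v\wedge\dots\wedge\eta_lv\in\det(W/W_l),\qquad \eta_1v\wedge\dots\wedge\eta_lv\wedge hv\in\det(W/W_{l+1})$$
do not vanish there. Their ratio trivializes $\mathcal L_{l+1}$. Now apply (4). $\square$

The braids $\gamma L_{l+1}\gamma^{-1}$ generate the group of motions of the first band around the other strands. So Lemma 8 lets the band that starts in the top left corner pass through any other strand.

**Lemma 9.** $\mathbb H_{p'}(\beta^{l+k})\simeq\mathbb H_{p'}(\mathbf 1_l\boxtimes\beta^k)$.

*Proof.* Consider braids $b$ made of bands and single strands, such that the bands close up into one long band and the single strands form $\beta^k$. We use induction on the number of closed bands.

Suppose there is a closed band. Then the band that starts in the top left corner ends in a closed position. By (M1), move that position to the far right. By Lemma 8, replace $b$ by $c\,(b'\boxtimes\mathbf 1_l)$. Here $b'$ is $b$ with this band deleted, and $c$ carries the band from the far left to the far right by positive crossings.

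The last $l$ strands now take part only in a single crossing of two bands. The cabled move (M2) replaces it by a full twist of a band. Slide the twist to the top left corner, where it only shifts the grading. We have obtained a braid of the same kind with one closed band fewer.

If there is no closed band, Lemma 8 gives $\mathbf 1_l\boxtimes\beta^k$ directly. $\square$

Let $A=\mathbb C\langle x,y\rangle$ be the free algebra. Formula (5) makes sense for any homogeneous lift $\tilde f\in A$ of $f$.

**Lemma 10.** *The graded dimension of $\mathbb H_p(\beta^k)$ does not depend on the lift.*

*Proof.* Replace $fv$ in (5) by $fv+ug$, where $g=(\tilde f-f)v$ and $u$ is a variable of degree zero. The support of $\beta^k|$ in $\mathcal X_p$ is proper. So we get a complex of $\mathbb C[u]$-modules with finitely generated cohomology. The derivative of its differential with respect to $u$ is contraction with $g$.

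The section $g$ lies in the ideal generated by $[X_1,Y]$, which is a derivative of the potential. By (F3), the map $g:\beta^k|\to\beta^k|\otimes W$ is zero in the derived category. The vectors $\mu_jv$ split $E\subset W$, so the map to $\beta^k|\otimes E$ is zero too. Hence the derivative of the differential is null-homotopic.

For a summand $\mathbb C[u]\xrightarrow{\psi}\mathbb C[u]$, this would say that $\psi$ divides $\psi'$. So the cohomology is free over $\mathbb C[u]$, and the fibers at $u=0$ and $u=1$ agree. $\square$

**Lemma 11.** *There is a nonzero finite-dimensional graded space $\Lambda$, independent of $\beta$, such that*
$$\mathbb H_{p'}(\mathbf 1_l\boxtimes\beta^k)\simeq\mathbb H_p(\beta^k)\otimes\Lambda.$$

*Proof.* We first describe $\mathbf 1_l\boxtimes\beta^k$ near the locus where the first $l$ steps of the two flags agree. Let $W'$ be the bottom space $W_l$, and choose a complement $C$ to it. The first $l$ steps of the top flag are obtained from those of the bottom flag by an element $1+u$ of the opposite unipotent group. Put
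$$\tilde X_1=(1+u)^{-1}X_1(1+u),\qquad \delta=(\tilde X_1-X_2)|_C.$$
Let $\rho$ record the $W'$-blocks of $\tilde X_1,X_2,Y$ and the two flags in $W'$. Then
$$\mathbf 1_l\boxtimes\beta^k=\rho^*\beta^k\otimes\mathcal O_{\{u=0,\ \delta=0\}}.$$
By (F4), the second factor is a Koszul factorization $\{u,\delta;\,c,e\}$ of $w-\rho^*w$. Along $u=0$ we may take $c$ to be the component of $[X_1,Y]$ dual to $u$, and $e$ the component of $Y$ dual to $\delta$.

On $\mathcal X_{p'}$, take $C$ to be the span of the $\eta_jv$. There $u=e=0$. The sections $\delta$ and $c=[X_1,Y]|_C$ take values in $\operatorname{Hom}(C,E)$, because the data on $W/E=S/I'$ are fixed and commute. The remaining Koszul generators have zero differential and span a constant exterior algebra $\Lambda$.

The complex $\{0;c\}$ is $\operatorname{Kos}(c)$ twisted by $\det\operatorname{Hom}(C,E)$, up to a shift. This twist cancels the factor $\det\operatorname{Hom}(E,C)$ by which the $!$-restrictions for $p'$ and for $p$ differ. Thus
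$$\mathbb H_{p'}(\mathbf 1_l\boxtimes\beta^k)\simeq R\Gamma\big(\mathcal X_{p'},\ \rho^*(\beta^k|)\otimes\operatorname{Kos}(\delta,c,fv)\big)\otimes\Lambda.\tag{9}$$

The section $\delta$ is regular and eliminates $X_2|_C$. We describe its zero locus. Let $\tilde J$ be the kernel of $A\to S/(f,h)$. It is a graded free left $A$-module of rank $l+1$, by the Schreier formula.

Fix the data on $W'$, and make $W'$ an $A$-module through $X_1$ and $Y$. The remaining data are an extension of $S/(f,h)$ by $W'$ and a lift $v$ of $1$. These amount to a homomorphism
$$\varphi:\tilde J\to W'$$
that lifts the given map $\varphi_0:\tilde J\to W'/E=(f,h)/I'$. The vector $v$ is cyclic exactly when $\varphi$ is surjective.

The section $(c,fv)\in E^{l+1}$ is the value of $\varphi$ on the $l+1$ elements
$$[x,y]\eta_1,\ \dots,\ [x,y]\eta_l,\ f.$$
These define a map $A^{l+1}\to\tilde J$. Let $Q$ be its cokernel and $\mathfrak c=A[x,y]A$. From $A=\tilde J\oplus\bigoplus_j\mathbb C\eta_j$ we get $\mathfrak c=\mathfrak c\tilde J+\sum_jA[x,y]\eta_j$. Therefore
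$$S\otimes_AQ=\tilde J/(\mathfrak c+Af)=(f,h)/(f)\simeq S/(f).$$

The algebra $A$ is connected graded. So row and column operations bring our square matrix to the block sum of an identity matrix and a matrix with entries of positive degree. Since $S\otimes_AQ$ is cyclic, the second block has size one. Up to a scalar, its entry is a lift $\tilde f$ of $f$.

Hence $\tilde J$ has a basis $e_0,\dots,e_l$ in which, after an automorphism of $E^{l+1}$, our section becomes
$$\big(\varphi(e_1),\dots,\varphi(e_l),\ \tilde f\,\varphi(e_0)\big).$$
The first $l$ components are fiber coordinates, so they form a regular section. On their zero locus, $\varphi$ is determined by the vector $v'=\varphi(e_0)$, which must be cyclic in $W'$. It lifts a homogeneous generator of $W'/E\cong S/I$, and we may take that generator to be $1$.

This zero locus is $\mathcal X_p$, and what remains of the Koszul complex is $\operatorname{Kos}(\tilde fv')$. The claim follows from (9) and Lemma 10. $\square$

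Apply Lemmas 9 and 11 to $\beta$ and to the trivial braid on one strand, and divide as in Lemma 5. For $a\ge m$ and $b\ge n$ we obtain
$$\mathcal H_{\lambda(a,b)}(K)\simeq\mathcal H_\lambda(K)\quad\text{as $\mathbb T'$-graded spaces.}\tag{10}$$

## The third grading

Identify $\Gamma\otimes\mathbb Q$ with $\mathbb Q^2$ by the basis $\deg x$, $-\deg y$. For $v\in\mathbb Z_{\ge0}^2$, let $M_v$ be the multiset of degrees of $\mathcal H_{\lambda(v)}(K)$, translated to have barycenter $0$. It is nonempty by Lemma 7.

Apply (10) to the typical partition $\lambda(v)$. It says that $M_v$ and $M_{v+u}$ have the same projection along $u$ whenever $u\ge(m,n)$ componentwise. In particular all $M_v$ have the same size $d$, and all lie in $\frac1d\Gamma$.

**Lemma 12.** *There is a unique multiset of pairs $(s_i,j_i)\in\mathbb Q^2\times\mathbb Q$ such that $M_v=\{s_i+j_iv\}$ for all $v$.*

*Proof.* Write $M_0=\{s_i\}$. For a primitive vector $u\ge(m,n)$ we have $M_u=\{s_i+j_i(u)\,u\}$, where the $j_i(u)$ lie in $\frac1{2d}\mathbb Z$.

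Fix such a $u$, long and of slope between $2$ and $3$. Let $u'$ be primitive, of slope between $\frac13$ and $\frac12$, with $u'-u\ge(m,n)$. Assume also that $u'-u$ is not parallel to any nonzero difference of points of $M_0$.

Comparing $M_u$ and $M_{u'}$ along $u'-u$ gives a permutation $\omega$ with
$$\big(j_i(u)-j_{\omega i}(u')\big)\det(u,u')=\det(s_{\omega i}-s_i,\ u'-u).$$
The right side is at most a constant times $|u'|$, while $|\det(u,u')|\ge\frac12|u||u'|$. If $u$ was chosen long enough, both sides vanish. Then $s_{\omega i}=s_i$ and $j_{\omega i}(u')=j_i(u)$. Put $j_i=j_i(u)$. We have shown that $M_{u'}=\{s_i+j_iu'\}$ for all such $u'$.

Now take any $v$. For all large $u'$ as above, $M_v$ and $\{s_i+j_iv\}$ have the same projection along $u'-v$, since both agree with that of $M_{u'}$. Two finite multisets with equal projections in infinitely many directions coincide. Uniqueness follows by taking $v$ large. $\square$

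Taking $v=(1,0)$ shows that the differences of the $j_i$ are integers, because $\deg x$ is primitive in $\Gamma$. Translate the $j_i$ into $\mathbb Z$ and use them as a third grading on $\mathcal H_\lambda(K)$. Its Poincaré polynomial is a knot invariant up to a power of $t$.

The degree $a\deg x-b\deg y$ is recorded by $q^{2(a+b)}z^{-2b}$. So Lemma 12 says that, for all $a,b\ge0$,
$$P_{\lambda(a,b)}(K;q,z)=(\text{a monomial in }q^{\pm2},z^{\pm1})\cdot P_\lambda\big(K;q,z,q^{2(a+b)}z^{-2b}\big).\tag{11}$$

Put $z=-1$ and use (1) and Lemma 7. For every integer $\alpha\ge0$, the values of $J_\lambda(K;q,t)$ and $P_\lambda(K;q,-1,t)$ at $t=q^{2\alpha}$ are nonzero and agree up to a sign and an even power of $q$.

Compare lowest terms in $q$. For large $\alpha$ the sign is constant and the exponent is an affine function of $\alpha$. Hence the two polynomials differ by a factor $\pm q^it^j$ with $j\in\mathbb Z$. They agree at $\alpha=0$, so the factor is $t^j$.

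We fix the third grading by requiring $j=0$. Then $P_\lambda(K;q,z,t)$ is a knot invariant and
$$P_\lambda(K;q,-1,t)=J_\lambda(K;q,t).$$
The monomial in (11) now equals $1$ at $z=-1$, so it is an even power of $z$. The theorem is proved.

## Perspectives

We have treated knots only, and our groups are invariants up to isomorphism. Links and cobordism maps remain to be worked out.

The third grading was extracted from graded dimensions. It should come from a symmetry. For typical $\lambda$, the module $I/(f)$ is a direct sum of two modules, one on each branch of the curve $x^my^n=0$. Lemmas 9 and 11 suggest that the homology depends functorially on this module, and that $t$ records the weight of the automorphism which rescales one summand.

We expect that $m=n=1$ gives knot Floer homology, but have not proved this. It would also be interesting to recover $\mathcal H_\lambda$ for $\mathfrak{gl}(1|2)$ from tensor product versions of the dg rings of [12], which is the route suggested there. The other series with a continuous family of finite-dimensional representations, $\mathfrak{osp}(2|2n)$, is not reached by our method.
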